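\documentclass[11pt]{article}
\usepackage{latexsym}
\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}

\begin{document}

\title{A short proof of low frequency dispersive estimates for the wave
equation in dimensions $n\ge 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}



\maketitle

\begin{abstract}
We give a short proof of Moulin's low frequency dispersive estimates for the
wave equation with a potential in dimensions $n\ge 4$, for his whole class of
potentials. After the free resolvent kernel is cut off at dyadic distances, the
effect of the potential is controlled by the resolvent identity and Cauchy's
inequalities. The argument also removes the extra hypothesis under which the
$L^{p'}\to L^p$ estimate was stated.
\end{abstract}

\section{Introduction and statement of results}

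Let $n\ge 4$ and let $V$ be a real-valued function on ${\bf R}^n$ such that
$$\sup_{y\in{\bf R}^n}\int_{{\bf R}^n}w(x-y)|V(x)|dx<+\infty,\qquad
w(x)=|x|^{-n+2}+|x|^{-(n-1)/2}.\eqno{(1.1)}$$
An example is $V(x)=O(\langle x\rangle^{-\delta})$ with $\delta>(n+1)/2$.
Moulin \cite{kn:M} showed that, under (1.1) and a spectral condition at zero,
waves of low frequency decay at the same rate as for $V=0$. Our aim is to
obtain this result by a more direct argument.

We write $G_0=-\Delta$ and $G=-\Delta+V$ for the self-adjoint operators on
$L^2({\bf R}^n)$, the sum being taken in the sense of forms. All we need to know
about the domain of $G$ is that it contains every $u\in H^1$ with
$V|u|^2\in L^1$ and $-\Delta u+Vu\in L^2$. As in \cite{kn:M}, zero is called a
regular point for $G$ when
$$T=\left(1-V\Delta^{-1}\right)^{-1}$$
exists as a bounded operator on $L^1$. Fix $\chi_1\in C^\infty({\bf R})$ equal
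to $0$ on $(-\infty,1]$ and to $1$ on $[2,+\infty)$. For $a>0$, the low
frequency cutoff is $\eta_a(\sigma)=1-\chi_1(\sigma/a)$, $\sigma\ge 0$. Like all
functions of $G$ defined on the positive half-line, it is extended by zero to
the negative spectrum. We will prove the following

\begin{Theorem} Suppose that $n\ge 4$, that (1.1) holds, and that zero is a
regular point for $G$. There is $a_0>0$ such that, for $0<a\le a_0$,
$0<\epsilon\le 1$ and $t\in{\bf R}$,
$$\left\|e^{it\sqrt{G}}G^{-(n+1)/4}\eta_a(G)\right\|_{L^1\to L^\infty}\le
C\langle t\rangle^{-(n-1)/2}\log(|t|+2),\eqno{(1.2)}$$
$$\left\|e^{it\sqrt{G}}G^{-(n+1)/4+\epsilon}\eta_a(G)\right\|_{L^1\to L^\infty}
\le C_\epsilon\langle t\rangle^{-(n-1)/2}.\eqno{(1.3)}$$
If $2\le p<+\infty$, $1/p+1/p'=1$ and $\alpha=1-2/p$, then also
$$\left\|e^{it\sqrt{G}}G^{-\alpha(n+1)/4}\eta_a(G)\right\|_{L^{p'}\to L^p}\le
C_p\langle t\rangle^{-\alpha(n-1)/2}.\eqno{(1.4)}$$
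\end{Theorem}

\noindent
{\bf Remark 1.} This is Theorem 1.1 of \cite{kn:M}, except that (1.4) is stated
there under the further assumption that $T$ is bounded on $L^{p'}$. Here $T$ is
used on $L^1$ only.\\

The complementary high frequency estimates, which lose derivatives, are due to
Vodev \cite{kn:V} for $V=O(\langle x\rangle^{-\delta})$, $\delta>(n+1)/2$; the
two ranges are combined in Corollary 1.2 of \cite{kn:M}. The loss can be avoided
for more regular potentials (see \cite{kn:B}, \cite{kn:CV}). In dimension three,
Kato type potentials are treated at all frequencies in \cite{kn:DP}, and by an
operator-valued Wiener theorem in \cite{kn:BG}. The latter method is extended in
\cite{kn:EGG} to $(-\Delta)^m+V$ with $2m<n<4m$, a range which does not contain
our case. Free estimates can also be transferred to $G$ by the $L^p$ boundedness
of the wave operators (see \cite{kn:Y}, and \cite{kn:CMY} for a recent account),
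but those results ask for much more decay than (1.1).

Under (1.1), the only earlier proof we know is the one in \cite{kn:M}, which
builds on the work of Moulin and Vodev \cite{kn:MV} on the Schr\"odinger group.
It needs $L^1$ bounds for functions of $G$, obtained by almost analytic
extension, and time-integrated $L^1$ bounds for $Ve^{it\sqrt G}\psi(h^2G)$,
obtained from a convolution equation. These are then inserted in Duhamel's
formula and the error terms are absorbed.

None of these steps is needed below. At frequency $\lambda\sim h^{-1}$, we cut
the free resolvent kernel off at $|x-y|=\rho\ge h$ and form the perturbed
resolvent from the truncated kernel. The result is holomorphic for
$|{\rm Im}\,\lambda|<1/\rho$. By the resolvent identity, it changes by
$O(\rho^{-(n-1)/2})$ in the $L^1\to L^\infty$ norm when $\rho$ is doubled. Hence
this change contributes $O(\rho^{-(n-1)/2}\min\{1,(\rho/|t|)^n\})$ to the wave
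group, and the sum over dyadic $\rho$ is $O(|t|^{-(n-1)/2})$.

Several ingredients are borrowed. The Neumann series around $T$, the comparison
with $T^*e^{it\sqrt{G_0}}T$ and the integration over $h$ come from \cite{kn:MV}
and \cite{kn:M}. The two-sided form (3.2) of the resolvent identity is standard
for true resolvents (see e.g. Section 4 of \cite{kn:EGG}), and we justify it
with the exponential weights of Combes and Thomas \cite{kn:CT}. Cutting a kernel
at dyadic distances is familiar from restriction theory \cite{kn:T}, and reading
off regularity from the rate of analytic approximation goes back to Bernstein.
Interpolation with a factor which vanishes at the endpoint is the method of
Strichartz \cite{kn:Str} for the free equation. Apart from basic spectral
theory, the only results we quote are the classical asymptotics of Bessel
functions and Stein's interpolation theorem.

\section{Proof of Theorem 1.1}

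Throughout, $s=(n-1)/2$ and $\langle f,g\rangle=\int fg\,dx$. We denote by
$T^*:L^\infty\to L^\infty$ the transpose of $T$. For a smooth function $\varphi$
supported in $[1,2]$, put
$$\Phi(t,h)=e^{it\sqrt G}\varphi(h\sqrt G)-T^*e^{it\sqrt{G_0}}
\varphi(h\sqrt{G_0})T.$$
The potential enters only through the next proposition, proved in Section 3.

\begin{prop} Let $V$ be as in Theorem 1.1. Then ${\rm Ker}\,G=\{0\}$, and there
are constants $C>0$, $h_0\ge 2$, independent of $\varphi$, such that
$$\|\Phi(t,h)\|_{L^1\to L^\infty}\le C\|\varphi\|_{C^n}\,h^{-n-1/2}
\langle t/h\rangle^{-s},\qquad h\ge h_0,\ t\in{\bf R}.\eqno{(2.1)}$$
\end{prop}

Let $0<a'<a\le a_0=h_0^{-2}$. For $z$ in the strip $0\le{\rm Re}\,z\le s+1$
define
$$U(z)=e^{it\sqrt G}G^{(z-s-1)/2}(\eta_a-\eta_{a'})(G),$$
and let $U_0(z)$ be the same function of $G_0$. The constants in the estimates
below do not depend on $a'$. With $\varphi_z(\mu)=2\mu^{z-s+1}\chi_1'(\mu^2)$ we
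have
$$\lambda^{z-s-1}(\eta_a-\eta_{a'})(\lambda^2)=
\int_{1/\sqrt a}^{1/\sqrt{a'}}\varphi_z(h\lambda)h^{s-z}dh,\qquad\lambda>0.$$
Since $\|\varphi_z\|_{C^n}\le C\langle z\rangle^n$,
$\langle t/h\rangle^{-s}\le h^s\langle t\rangle^{-s}$ and $2s=n-1$, the estimate
(2.1) gives
$$\|U(z)-T^*U_0(z)T\|_{L^1\to L^\infty}\le C\langle z\rangle^n
\langle t\rangle^{-s}\int_{1/\sqrt a}^{1/\sqrt{a'}}h^{-3/2}dh.\eqno{(2.2)}$$
Together with the free estimate (A.1) of the appendix, this yields
$$\|U(z)\|_{L^1\to L^\infty}\le C\langle z\rangle^{n+1}\langle t\rangle^{-s}
\min\left\{|z|^{-1},\log(|t|+2)\right\}.\eqno{(2.3)}$$

The integrals in (2.2) and (A.2) converge absolutely when $a'\to 0$, so $U(z)$
has a limit in the $L^1\to L^\infty$ norm. As ${\rm Ker}\,G=\{0\}$, the limit is
$e^{it\sqrt G}G^{(z-s-1)/2}\eta_a(G)$. Thus (1.2) and (1.3) are the cases $z=0$
and $z=2\epsilon$ of (2.3).

To get (1.4), consider $ze^{z^2}U(z)$. For fixed $a'$, this is a bounded
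holomorphic family of operators on $L^2$ in the closed strip. On the line
${\rm Re}\,z=0$ its $L^1\to L^\infty$ norm is at most $C\langle t\rangle^{-s}$,
by (2.3). On the line ${\rm Re}\,z=s+1$ its $L^2\to L^2$ norm is at most $C$, by
the spectral theorem. Stein's theorem \cite{kn:St} says that two such bounds
$M_0$ and $M_1$ imply the $L^{p'}\to L^p$ bound $M_0^\alpha M_1^{1-\alpha}$ at
$z=(1-\alpha)(s+1)$. This point is not zero when $p<+\infty$, so
$$\|U((1-\alpha)(s+1))\|_{L^{p'}\to L^p}\le C_p\langle t\rangle^{-\alpha s}.$$
Applying this to functions in $L^1\cap L^2$ and letting $a'\to 0$, we obtain
(1.4).\eproof

\section{Proof of Proposition 2.1}

Fix $f,g\in C_0^\infty({\bf R}^n)$ with $\|f\|_{L^1}=\|g\|_{L^1}=1$. Let
$N(x)=c_n|x|^{2-n}$ be the convolution kernel of $-\Delta^{-1}$. Given a small
$\varepsilon>0$, we call an even function $k$ {\it admissible} if
$$|k-N|\le\varepsilon w\qquad\mbox{and}\qquad |k(x)|\le C_ke^{-c_k|x|}w(x)
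\quad\mbox{for some }C_k,c_k>0.$$
The second condition is purely qualitative. By the first one, (1.1) and the
Neumann series, the operator $F\mapsto F+V(k*F)$ has an inverse $T_k$ on $L^1$
once $\varepsilon$ is small enough, and
$$\|T_k-T\|_{L^1\to L^1}\le C\varepsilon.\eqno{(3.1)}$$
We set
$$Q(k)=\langle k*T_kf,g\rangle.$$
This is the matrix element of the perturbed resolvent, with $k$ playing the role
of the free resolvent kernel.

\begin{lemma} If $k$ and $l$ are admissible, then $k*T_kf\in L^1\cap L^\infty$
and
$$Q(k)-Q(l)=\langle (k-l)*T_kf,T_lg\rangle.\eqno{(3.2)}$$
\end{lemma}

{\it Proof.} Let $Su=k*(Vu)$. By transposition, $1+S$ is invertible on
$L^\infty$. For $0<\delta\le c_k/2$, the kernel of
$e^{\delta|x|}Se^{-\delta|x|}-S$ is bounded by
$$\left(e^{\delta|x-y|}-1\right)|k(x-y)V(y)|\le C'_k\,\delta\,w(x-y)|V(y)|.$$
So $1+S$ is also invertible on $e^{-\delta|x|}L^\infty$ for small $\delta$. Let
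$u$ be the solution of $u+k*(Vu)=k*f$ in this space. Then $F=f-Vu$ is in $L^1$
by (1.1), and $k*F=u$. Hence $F+V(k*F)=f$, that is, $F=T_kf$. This proves the
first assertion.

In the same way, $H=T_lg$ satisfies $g=H+Vv$ with $v=l*H\in L^\infty$. Therefore
$$\langle u,g\rangle-\langle f,v\rangle=\langle u,H+Vv\rangle-
\langle F+Vu,v\rangle=\langle k*F,H\rangle-\langle F,l*H\rangle
=\langle(k-l)*F,H\rangle.$$
Fubini's theorem applies in the last step because $|F|\le|f|+\|u\|_{L^\infty}|V|$,
so that $w*|F|$ is bounded. The case $k=l$ of this identity shows that
$\langle f,v\rangle=Q(l)$, and the general case is then (3.2).\eproof

When $k-l$ is bounded, put
$$E(k,l)=Q(k)-Q(l)-\langle(k-l)*Tf,Tg\rangle.$$
From (3.1) and (3.2) we read off
$$|Q(k)-Q(l)|\le C\|k-l\|_{L^\infty},\qquad
|E(k,l)|\le C\varepsilon\|k-l\|_{L^\infty}.\eqno{(3.3)}$$

We will apply (3.3) to truncations of the free resolvent kernels. For $h\ge 1$
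and $\mu$ in $\Omega=\{{\rm Re}\,\mu>0,\ 1/2<|\mu|<3\}$, let
$$k^\pm(x)=\pm\frac{i}{4}(2\pi)^{-\nu}|x|^{2-n}\zeta^\nu H_\nu^\pm(\zeta),\qquad
\zeta=\mu|x|/h,\quad\nu=(n-2)/2,$$
where $H_\nu^\pm$ are the Hankel functions. When $\pm{\rm Im}\,\mu>0$, this is
the kernel of $(G_0-\mu^2/h^2)^{-1}$. Recall (\cite{kn:AS}, Sections 9.1 and
9.2) that $H_\nu^++H_\nu^-=2J_\nu$, that $\zeta^{-\nu}J_\nu(\zeta)$ is entire,
and that for ${\rm Re}\,\zeta>0$
$$\begin{array}{ll}
\zeta^\nu H_\nu^\pm(\zeta)=\mp i\pi^{-1}2^\nu\Gamma(\nu)+O(|\zeta|),&\quad
|\zeta|\le 3,\\[4pt]
\zeta^{1/2}e^{\mp i\zeta}H_\nu^\pm(\zeta)=c_\pm+O(|\zeta|^{-1}),&\quad
|\zeta|\ge 1/2.\end{array}\eqno{(3.4)}$$
Hence, uniformly in $\mu\in\Omega$,
$$|k^\pm-N|\le Ch^{-1}|x|^{3-n},\qquad |k^+-k^-|\le Ch^{2-n},\qquad
|x|\le h,\eqno{(3.5)}$$
$$|k^\pm|\le Ch^{2-n}(|x|/h)^{-s}e^{\mp|x|\,{\rm Im}\,\mu/h},\qquad
N\le Ch^{2-n}(|x|/h)^{-s},\qquad |x|\ge h.\eqno{(3.6)}$$
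Since $n\ge 4$, we have $s\le n-5/2\le n-2$, and so
$$h^{-1}|x|^{3-n}\le h^{-1/2}|x|^{5/2-n}\le h^{-1/2}w\quad(|x|\le h),\qquad
h^{2-n}(|x|/h)^{-s}\le h^{-1/2}w.$$
For $j=0,1,2,\dots$, let $k_j^\pm$ be equal to $k^\pm$ for $|x|\le 2^jh$ and to
zero elsewhere. If $\pm{\rm Im}\,\mu>-2^{-j}$, the exponential in (3.6) is at
most $e$ on the support of $k_j^\pm$. Take $h\ge h_0$ with $h_0$ large. We
conclude that, with $\varepsilon=Ch^{-1/2}$,
$$k_j^\pm\mbox{ is admissible for }\pm{\rm Im}\,\mu>-2^{-j},\qquad
k^\pm\mbox{ is admissible for }\pm{\rm Im}\,\mu>0.$$
On $\Omega_j=\{\mu\in\Omega:|{\rm Im}\,\mu|<2^{-j}\}$ the function $k_j^\pm/w$
is uniformly bounded and holomorphic in $\mu$ for each $x$, hence holomorphic
with values in $L^\infty$. By the Neumann series, $Q(k_j^\pm)$ is holomorphic in
$\Omega_j$.

Next we check that
$$Q(k^\pm)=\left\langle(G-\mu^2/h^2)^{-1}f,g\right\rangle,\qquad
\mu\in\Omega,\ \pm{\rm Im}\,\mu>0.\eqno{(3.7)}$$
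The function $u=k^\pm*T_{k^\pm}f$ solves $(-\Delta+V-\mu^2/h^2)u=f$. It lies in
$L^1\cap L^\infty$ by Lemma 3.1, and $Vu,\Delta u\in L^1$. Thus $V|u|^2\in L^1$
and, by mollification,
$\|\nabla u\|_{L^2}^2\le\|u\|_{L^\infty}\|\Delta u\|_{L^1}$. So $u$ is in the
domain of $G$, and (3.7) follows. In particular, taking $\mu=e^{i\pi/4}$, we see
that $|\langle(G-ih^{-2})^{-1}f,g\rangle|\le C\|w*|g|\|_{L^\infty}$ stays bounded
as $h\to\infty$. Hence ${\rm Ker}\,G=\{0\}$.

By (3.3) and (3.6), $|Q(k^\pm)-Q(k_j^\pm)|\le C2^{-js}$ uniformly for
$\pm{\rm Im}\,\mu>0$. Therefore the functions (3.7) extend continuously to
$[1,2]$, where they are the uniform limits of $Q(k_j^\pm)$. For $\mu\in[1,2]$ we
also have $k_j^+-k_j^-\to k^+-k^-$ uniformly in $x$ and $\mu$. Stone's formula
for $G$ and for $G_0$ now gives, with $\tau=t/h$,
$$\langle\Phi(t,h)f,g\rangle=\frac{1}{\pi ih^2}\lim_{j\to\infty}\int_1^2
e^{i\tau\mu}\mu\varphi(\mu)E(k_j^+,k_j^-)d\mu.\eqno{(3.8)}$$

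By the definition of $E$, we have $E(k_j^+,k_j^-)=E_0+\cdots+E_j$, where
$$E_0=E(k_0^+,k_0^-),\qquad
E_j=E(k_j^+,k_{j-1}^+)-E(k_j^-,k_{j-1}^-),\quad j\ge 1.$$
Each $E_j$ is holomorphic in $\Omega_j$, and (3.3), (3.5), (3.6) give
$$|E_j(\mu)|\le Ch^{-1/2}h^{2-n}2^{-js},\qquad\mu\in\Omega_j.$$
The set $\Omega_j$ contains the open disc of radius $2^{-j-1}$ about any point
of $[1,2]$. By Cauchy's inequalities,
$$|\partial_\mu^mE_j(\mu)|\le C_mh^{3/2-n}2^{j(m-s)},\qquad 1\le\mu\le 2,\quad
m\ge 0.$$
We estimate the contribution of $E_j$ to (3.8) either directly or after $n$
integrations by parts. Since $0<s<n$, we arrive at
$$|\langle\Phi(t,h)f,g\rangle|\le C\|\varphi\|_{C^n}h^{-n-1/2}
\sum_{j=0}^\infty 2^{-js}\min\left\{1,(2^j/|\tau|)^n\right\}
\le C\|\varphi\|_{C^n}h^{-n-1/2}\langle\tau\rangle^{-s}.$$
The constant does not depend on $f$ and $g$, so (2.1) is proved.\eproof

\appendix
\section{Appendix}

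Here we prove the free estimate used in Section 2. It is of a classical type;
the cases $z=0$ and $z=2\epsilon$ correspond to Proposition A.1 of \cite{kn:M}.

\begin{prop} Uniformly in $0<a'<a\le 1/2$, $0\le{\rm Re}\,z\le s+1$ and
$t\in{\bf R}$,
$$\|U_0(z)\|_{L^1\to L^\infty}\le C\langle z\rangle^{n+1}\langle t\rangle^{-s}
\min\left\{|z|^{-1},\log(|t|+2)\right\}.\eqno{(A.1)}$$
\end{prop}

{\it Proof.} With $r=|x-y|>0$, the kernel of $U_0(z)$ equals
$$(2\pi)^{-n/2}\int_0^1e^{it\lambda}\lambda^{z+s-1}(\eta_a-\eta_{a'})(\lambda^2)
(r\lambda)^{-\nu}J_\nu(r\lambda)d\lambda.\eqno{(A.2)}$$
The integrand is $O(\lambda^{s-1})$, while the right-hand side of (A.1) is at
least a constant times $\langle z\rangle^n\langle t\rangle^{-s}$. So we may
assume $|t|\ge 2$, and we may insert the factor $\chi_1(|t|\lambda)$ at the cost
of an error $O(|t|^{-s})$. Write
$$\rho^{-\nu}J_\nu(\rho)=\rho^{-s}\sum_\pm e^{\pm i\rho}b_\pm(\rho),\qquad
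b_\pm=\frac12\rho^{1/2}e^{\mp i\rho}\left(\chi_1H_\nu^\pm+(1-\chi_1)J_\nu\right).$$
Near zero, $b_\pm$ is $\rho^s$ times a smooth function. Near infinity it is a
constant plus a symbol of order $-1$, by (3.4) and Cauchy's inequalities. Hence
$|b_\pm^{(m)}(\rho)|\le C_m\rho^{s-m}$ and $b_\pm'\in L^1(0,+\infty)$. We are
left with the two integrals
$$I_\pm=\int e^{i(t\pm r)\lambda}\lambda^{z-1}B_\pm(\lambda)d\lambda,\qquad
B_\pm(\lambda)=r^{-s}b_\pm(r\lambda)(\eta_a-\eta_{a'})(\lambda^2)
\chi_1(|t|\lambda).$$
The amplitudes are smooth, supported in $[1/|t|,1]$, and satisfy
$$|B_\pm^{(m)}(\lambda)|\le C_m\lambda^{s-m},\qquad
\|B_\pm'\|_{L^1}\le Cr^{-s}.$$

If $r\le|t|/2$, then $|t\pm r|\ge|t|/2$, and $n$ integrations by parts give
$$|I_\pm|\le C\langle z\rangle^n|t|^{-n}\int_{1/|t|}^1\lambda^{s-1-n}d\lambda
\le C\langle z\rangle^n|t|^{-s}.$$
If $r\ge|t|/2$, we put $\omega=t\pm r$ and integrate by parts once,
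differentiating only $B_\pm$:
$$|I_\pm|\le C|t|^{-s}\sup_{1/|t|\le v\le 1}\left|\int_{1/|t|}^v
e^{i\omega\lambda}\lambda^{z-1}d\lambda\right|.$$
As $|\lambda^z|\le 1$, the last integral is at most $\log|t|$ in modulus. It is
also $O(\langle z\rangle^2/|z|)$. Indeed, the part where $|\omega|\lambda\le 1$
is at most $1+2/|z|$, as one sees by replacing $e^{i\omega\lambda}$ with $1$.
The part where $|\omega|\lambda\ge 1$ is at most $2+|z-1|$, after an integration
by parts. This proves (A.1).\eproof

\end{document}
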